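\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\e{\varepsilon}\def\vf{\varphi}\def\vr{\varrho}
\def\loc{\mathrm{loc}}
\newcommand{\defn}[1]{\medskip\noindent{\sc #1:}}

\title[Equilibrium measures of Reeb flows]{The Bernoulli property of equilibrium measures for Reeb flows in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be an ergodic hyperbolic equilibrium measure of a Reeb flow on a closed manifold of dimension $2n+1$. We prove that $\mu$ is Bernoulli if its entropy exceeds half the sum of its positive Lyapunov exponents, or if its Hausdorff dimension exceeds $n+1$. Both bounds are sharp for every $n\geq2$. They follow from a constraint that a rotational factor imposes on the Ledrappier--Young dimensions, and this constraint also recovers the known theorem in dimension three. Hyperbolicity cannot be omitted: a Reeb flow on $S^5$ has an ergodic component of positive volume which is K but not Bernoulli.
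\end{abstract}
\maketitle

\section{Introduction and statement of main results}

\subsection*{Introduction}
Geodesic flows in negative curvature are Bernoulli for the Liouville measure \cite{OW,Rat}. For flows that are only non-uniformly hyperbolic, Pesin's theory gives the same conclusion up to one ambiguity: a rotation may split off as a direct factor \cite{Pes}. Katok, in collaboration with Burns, ruled out this rotation for Reeb flows and hyperbolic absolutely continuous measures \cite[Theorem 3.6]{Kat94}.

Measures of maximal entropy are usually singular. Ledrappier, Lima and Sarig \cite{LLS} treated them, and other equilibrium measures of positive entropy, in dimension three. They proved that such measures are Bernoulli up to a period, and that for Reeb flows there is no period.

The first of these two statements now holds for hyperbolic equilibrium measures in any dimension, thanks to the codings of \cite{LMN,BCLLY,LL}. To our knowledge, the second has been extended to singular measures in higher dimension only under further hypotheses, such as uniform hyperbolicity of the whole flow, nonpositive curvature, or absence of conjugate points \cite{Rat,CT,Wu}. It cannot hold in general, as the geodesic flows of Bolsinov and Taimanov \cite{BT} show. Here we find the exact amount of entropy, and the exact dimension, beyond which no Reeb flow has a period.

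\subsection*{Basic definitions}
Let $M$ be a closed manifold of dimension $2n+1$ with a $C^\infty$ contact form $\alpha$, and put $\omega=d\alpha$. Measures are invariant Borel probability measures, and $h(\mu)$ is the entropy of the time one map.

\defn{Reeb flow} The flow $\{\vf^t\}$ of the vector field $X$ with $\alpha(X)=1$ and $\omega(X,\cdot)=0$. It preserves $\alpha$, and hence the Liouville measure $\alpha\wedge\omega^n$. The geodesic flow of a manifold of dimension $n+1$ is an example.

\defn{Lyapunov exponents} If $\mu$ is ergodic, the exponents on $\ker\alpha$ are $\pm\lambda_1,\dots,\pm\lambda_n$ with $\lambda_1\geq\dots\geq\lambda_n\geq0$. We put $\Lambda(\mu)=\lambda_1+\dots+\lambda_n$, and call $\mu$ \emph{hyperbolic} if $\lambda_n>0$. For other measures, $\Lambda$ is the average over the ergodic components.

\defn{Equilibrium measure} Let $F:M\to\R$ be H\"older continuous and let $q\in\R$. An \emph{equilibrium measure of $F+qJ$} is a maximizer of
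$$\nu\longmapsto h(\nu)+\int F\,d\nu-q\Lambda(\nu).$$
The letter $J$ stands for the geometric potential. When no potential is named, any $F$ and $q$ are allowed. The case $F=0$, $q=0$ gives the measures of maximal entropy.

\defn{Homoclinic relation} Two ergodic hyperbolic measures are \emph{homoclinically related} if the weak unstable manifold of a typical point of each meets transversally the weak stable manifold of a typical point of the other \cite{LMN}. Every such measure is related to itself.

\defn{Bernoulli measure} A measure for which $\vf^1$ is isomorphic to a Bernoulli shift.

\subsection*{Main results}

\begin{thm}\label{T-main}
Let $\mu$ be an ergodic hyperbolic equilibrium measure of a Reeb flow. If
$$h(\mu)>\tfrac12\Lambda(\mu)\qquad\text{or}\qquad\dim_H\mu>n+1,$$
then $\mu$ is Bernoulli. It suffices that one of these inequalities hold for some ergodic hyperbolic measure homoclinically related to $\mu$.
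\end{thm}

The next statement does not assume hyperbolicity. For $n=1$ the sum in it is empty, and it is the Bernoulli theorem of \cite{LLS} for Reeb flows.

\begin{thm}\label{T-uncond}
An ergodic equilibrium measure of a Reeb flow with $h(\mu)>\lambda_1+\dots+\lambda_{n-1}$ is Bernoulli.
\end{thm}

Absolutely continuous measures are equilibrium measures of $J$. So the theorem of Katok and Burns is contained in the case $q=1$ of the following.

\begin{thm}\label{T-geom}
If $\frac12<q\leq1$, every ergodic hyperbolic equilibrium measure of $qJ$ for a Reeb flow is Bernoulli.
\end{thm}

All three come from one result. Let $\nu$ be ergodic and hyperbolic, with distinct positive exponents $\chi_1>\dots>\chi_p$ of multiplicities $m_1,\dots,m_p$, and put $n_i=m_1+\dots+m_i$. Let $\delta_i^u$ be the dimension of $\nu$ along the $i$--th fast unstable manifolds, which have dimension $n_i$. Put $\gamma_i^u=\delta_i^u-\delta_{i-1}^u$, and define $\delta_i^s,\gamma_i^s$ by reversing time (see \S\ref{S-hyp}).

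\begin{thm}\label{T-structure}
Let $\mu$ be an ergodic hyperbolic equilibrium measure of a Reeb flow which is not Bernoulli. Then every ergodic hyperbolic measure $\nu$ homoclinically related to $\mu$ satisfies, for $i=1,\dots,p$:
\begin{enumerate}[$(1)$]
\item $\lceil\delta_i^u\rceil+\lceil\delta_i^s\rceil\leq n_i$.
\item If $m_i=1$, then $\gamma_i^u=0$ or $\gamma_i^s=0$.
\end{enumerate}
\end{thm}

The metrics in the next corollary may have conjugate points and regions of positive curvature.

\begin{cor}\label{C-geod}
Let $(N,g)$ be a closed Riemannian manifold of dimension $d\geq2$.
\begin{enumerate}[$(1)$]
\item If the sectional curvatures lie in $[-1,1]$ and $h_{\rm top}>d-2$, then every ergodic measure of maximal entropy of the geodesic flow is Bernoulli.
\item The same conclusion holds if $d\geq3$, the sectional curvatures lie in $[-1,1]$, and $N$ has a metric $g_0$ of curvature $-1$ with ${\rm Vol}(g)<\bigl(\frac{d-1}{d-2}\bigr)^d\,{\rm Vol}(g_0)$.
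\item An ergodic hyperbolic equilibrium measure of positive entropy is Bernoulli if its Lyapunov exponents are simple and it is invariant under $v\mapsto-v$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For a normal Jacobi field $Y$ and $E=|Y|^2+|Y'|^2$, the Jacobi equation gives $|E'|\leq4|Y||Y'|\leq2E$. So all exponents are at most $1$, and Theorem \ref{T-uncond} applies with $n=d-1$.

(2) By \cite{Man,BCG}, $h_{\rm top}\geq(d-1)({\rm Vol}(g_0)/{\rm Vol}(g))^{1/d}>d-2$.

(3) The map $v\mapsto-v$ reverses time, so $\gamma_i^u=\gamma_i^s$ for all $i$. The entropy is $\sum\chi_i\gamma_i^u$ (Theorem \ref{T-LY}), so some $\gamma_i^u$ is positive. Now use Theorem \ref{T-structure}(2).
\end{proof}

The constants $\frac12$ and $n+1$ cannot be lowered. The manifolds that show this are those of \cite{BT}.

\begin{thm}\label{T-sharp}
For every $n\geq2$, there is a closed Riemannian manifold of dimension $n+1$ whose geodesic flow has an ergodic hyperbolic measure $\mu$ such that:
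\begin{enumerate}[$(1)$]
\item $\mu$ is an equilibrium measure of $qJ$ for every $q\leq\frac12$.
\item $h(\mu)=\frac12\Lambda(\mu)$ and $\dim_H\mu=n+1$.
\item $\mu$ is not weak mixing.
\end{enumerate}
For $n=2$ one can take sectional curvatures in $[-1,1]$ and $h_{\rm top}=1$.
\end{thm}

In dimension three, positive entropy implies hyperbolicity. In dimension five it does not, and the Bernoulli property can fail even for the Liouville measure and in the absence of any period.

\begin{thm}\label{T-K}
The standard contact structure on $S^5$ has a $C^\infty$ contact form whose Reeb flow has an ergodic component of positive Liouville measure which has the K property but is not Bernoulli.
\end{thm}

This component is an equilibrium measure of $J$ with $h=\Lambda>0$, so hyperbolicity is needed in Theorems \ref{T-main} and \ref{T-geom}.

Three things are not achieved here. We obtain no rate of mixing. Below the thresholds, we give necessary conditions for a period but no characterization. Equilibrium measures with zero exponents are left unclassified.

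\subsection*{Methodology}
By \cite{LLS}, a period occurs only when the roof function of the symbolic model is arithmetic. In that case, small quadrilaterals made of strong stable and strong unstable arcs close up. Since $\alpha$ vanishes on these arcs, such a quadrilateral bounds zero symplectic area. This is the mechanism of \cite{Kat94,LLS}, and in dimension three it is already a contradiction, because $\omega$ is an area form transversally to the flow.

In higher dimension zero area is no contradiction, and a singular measure may see only a few of the stable and unstable directions. We use the dimension theory of Ledrappier and Young \cite{LY2} to count the directions that it does see. Inside the $i$--th fast unstable manifold, at every small scale, the measure has chords in $\lceil\delta_i^u\rceil$ quantitatively independent directions. The same holds on the stable side. The two families must be nearly $\omega$--orthogonal, while the spaces containing them are dual to each other. This gives Theorem \ref{T-structure}(1), and summing over $i$ gives the entropy threshold. The same quantity $h-\frac12\Lambda$ appears, with the opposite inequality, in the pressure condition of quantum scattering \cite{NZ}.

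Part 1 proves the dimension constraints for arbitrary hyperbolic measures. Part 2 applies them to equilibrium measures and constructs the examples.

\vspace{.5cm}
\noindent{\bf\large Part 1. Closed quadrilaterals}

\section{Hyperbolic measures of Reeb flows}\label{S-hyp}

In Part 1, $\nu$ is an ergodic hyperbolic measure of the Reeb flow and $f=\vf^1$.

\subsection*{Review of general theory}
Let $E_i^u(x)$ and $E_i^s(x)$ be the Oseledets spaces of $\chi_i$ and $-\chi_i$. They lie in $\ker\alpha$, because $\alpha$ is invariant and bounded. For $*=s,u$ put
$$F_i^*=E_1^*\oplus\dots\oplus E_i^*,\qquad E^*=F_p^*.$$

If the exponents of two Oseledets vectors do not add up to zero, then $\omega$ vanishes on this pair: let $t\to+\infty$ or $t\to-\infty$ in $\omega(v,w)=\omega(d\vf^tv,d\vf^tw)$. Since $\omega$ is non-degenerate on $\ker\alpha$,
\begin{equation}\label{E-pairing}
\omega:E_i^u\times E_i^s\to\R\quad\text{and}\quad\omega:F_i^u\times F_i^s\to\R\quad\text{are perfect pairings.}
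\end{equation}

\defn{Fast unstable manifolds} $W_0^u(x)=\{x\}$, and for $1\leq i\leq p$
$$W_i^u(x)=\Bigl\{y:\limsup_{t\to\infty}\tfrac1t\log d(\vf^{-t}x,\vf^{-t}y)\leq-\chi_i\Bigr\}.$$

\medskip
For $\nu$--a.e.\ $x$ this is an injectively immersed $C^2$ manifold of dimension $n_i$, tangent to $F_i^u(x)$ at $x$ \cite{Rue79,LY2}. We write $B_i(x,\vr)$ for its intrinsic balls. The largest one, $W^u=W^u_p$, is the strong unstable manifold. Reversing time gives $W_i^s$ and $W^s$. Vectors tangent to $W^s$ or to $W^u$ are contracted in one direction of time, so $\alpha$ vanishes on these manifolds.

\defn{Subordinate partition} A measurable partition $\xi$ is \emph{subordinate} to $W_i^u$ if, for a.e.\ $x$, the atom $\xi(x)$ is a relatively compact neighborhood of $x$ in $W_i^u(x)$. Such partitions exist \cite{LY2}. We denote the conditional measures by $\nu_x$.

\begin{thm}[Ledrappier \& Young \cite{LY2}]\label{T-LY}
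There are constants $0=\delta_0^u\leq\delta_1^u\leq\dots\leq\delta_p^u$ such that, for every partition subordinate to $W_i^u$,
$$\lim_{\vr\to0}\frac{\log\nu_x(B_i(x,\vr))}{\log\vr}=\delta_i^u\qquad\text{for $\nu$--a.e. }x.$$
The same holds on the stable side. Moreover,
$$h(\nu)=\sum_{i}\chi_i\gamma_i^u=\sum_i\chi_i\gamma_i^s\qquad\text{and}\qquad\dim_H\nu\leq\delta_p^u+\delta_p^s+1.$$
\end{thm}

The theorem is applied to $f$, which need not be ergodic. The dimensions are flow invariant functions, hence constant. The last inequality is \cite[Theorem F]{LY2}, where the term $1$ is the multiplicity of the zero exponent.

\subsection*{Blocks}
In a Darboux chart, $\alpha=dt+\frac12\sum(x_j\,dy_j-y_j\,dx_j)$. There $X$ and $\omega$ have constant coefficients. When we work in such a chart we subtract points as vectors, and we use a Riemannian metric that is Euclidean on it.

\defn{Block} Let $0<\kappa<\chi_p$. A \emph{$\kappa$--block} is a compact set $P$ of positive measure inside a Darboux chart, together with constants $K,\e_0>0$ and $\theta\in(0,1]$, and discs $W^*_\loc(x)\subset W^*(x)$ for $x\in P$ and $*=s,u$. The discs stay in the chart when flowed for time at most $\e_0$, and:
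\begin{enumerate}[(P1)]
\item $W^*_\loc(x)$ is the graph, over a ball of $E^*(x)$ centered at $x$, of a map of $C^2$ norm at most $K$ which vanishes to first order at the center.
\item $E^s$ and $E^u$ are $\theta$--H\"older on $P$.
\item If $x\in P$ and $d(\vf^tx,\vf^ty)\leq\e_0e^{-\kappa t}$ for all $t\geq0$, then $y\in W^s_\loc(x)$. The same holds for $W^u_\loc(x)$ with time reversed.
\item If $u$ is the difference of two points of one unstable disc, $s$ is the difference of two points of one stable disc, and $\tau\in\R$, then $|u|+|s|+|\tau|\leq K|u+s+\tau X|$.
\end{enumerate}

\medskip
Blocks exist for every such $\kappa$. Properties (P1) and (P3) come from the stable manifold theorem \cite[\S6]{Rue79} and Lusin's theorem. Property (P2) is the H\"older continuity of the bundles on Pesin sets \cite[\S5.3]{BP}. Property (P4) holds after restricting $P$ to a small ball and shrinking the discs and $\e_0$.

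\subsection*{Chords in fast manifolds}
The next two lemmas are stated for unstable manifolds. They hold for stable manifolds too.

\begin{lem}\label{L-span}
Let $A$ be a measurable subset of a block, let $k=\lceil\delta_i^u\rceil$, and let $\e>0$. For a.e.\ $x\in A$ and all small enough $\vr$, there are $y_1,\dots,y_k\in A\cap B_i(x,\vr)$ such that
$${\rm dist}\bigl(y_j-x,\ {\rm span}\{y_1-x,\dots,y_{j-1}-x\}\bigr)\geq\vr^{1+\e}\qquad(1\leq j\leq k).$$
\end{lem}

\begin{proof}
Assume $k\geq1$ and write $\delta=\delta_i^u$. Since $\delta>k-1$, there is $\eta>0$ with
\begin{equation}\label{E-eta}
2\eta<\e(\delta-\eta-k+1).
\end{equation}
Fix a partition $\xi$ subordinate to $W_i^u$, and let
$$A_m=\{y\in A:\nu_y(B_i(y,\vr))\leq\vr^{\delta-\eta}\text{ for all }\vr\leq1/m\}.$$
These sets exhaust $A$ modulo $\nu$. By the Lebesgue--Besicovitch density theorem on the leaves and Theorem \ref{T-LY}, for a.e.\ $x\in A_m$ and all small $\vr$ the set $Y=A_m\cap\xi(x)\cap B_i(x,\vr)$ satisfies
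$$\nu_x(Y)\geq\vr^{\delta+\eta}.$$

It is enough to show that $Y-x$ is not within $\vr^{1+\e}$ of any subspace of dimension $k-1$, since the $y_j$ can then be chosen one after the other. Suppose it is. Then $Y$ is covered by $O(\vr^{-\e(k-1)})$ Euclidean balls of radius $O(\vr^{1+\e})$ with centers in $Y$. On $B_i(x,\vr)$ the intrinsic and Euclidean distances are comparable, and $\nu_y=\nu_x$ for $y\in Y$. So each ball contains a part of $Y$ of measure $O(\vr^{(1+\e)(\delta-\eta)})$. This gives
$$\vr^{\delta+\eta}=O\bigl(\vr^{\delta-\eta+\e(\delta-\eta-k+1)}\bigr),$$
which is false for small $\vr$ by \eqref{E-eta}.
\end{proof}

Put $\chi_0=\infty$ and $\kappa_i=\frac13\min\{\chi_i,\chi_{i-1}-\chi_i\}$.

\begin{lem}\label{L-direction}
Suppose $\gamma_i^u>0$, and let $\xi$ be subordinate to $W_i^u$. For $\nu$--a.e.\ $x$ and $\nu_x$--a.e.\ $y$, the vectors $v_T=\exp_{f^{-T}x}^{-1}(f^{-T}y)$, defined for large $T\in\N$, satisfy
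$$\tfrac1T\log|v_T|\to-\chi_i,\qquad{\rm dist}\bigl(v_T,E_i^u(f^{-T}x)\bigr)=O(e^{-(\chi_i+\kappa_i)T}).$$
\end{lem}

\begin{proof}
{\sc Step 1.} \emph{$\nu_x(W_{i-1}^u(x))=0$ for a.e.\ $x$.}

\medskip
Let $\xi'$ be subordinate to $W_{i-1}^u$; for $i=1$ take the partition into points. A leaf contains only countably many atoms of $\xi'$ with non-empty interior. So if the claim fails, then $\nu_x((\xi\vee\xi')(x))>0$ on a set of positive measure. At these points the conditional measure of $\xi\vee\xi'$ is a normalized restriction of $\nu_x$. By the density theorem, the two measures have the same pointwise dimension. Since $\xi\vee\xi'$ is subordinate to $W^u_{i-1}$, we get $\delta_{i-1}^u=\delta_i^u$, a contradiction.

\medskip\noindent
{\sc Step 2.} \emph{The conclusion holds if $x$ is Lyapunov regular and $y\in W_i^u(x)\setminus W_{i-1}^u(x)$.}

\medskip
Let $\beta=-\limsup\frac1T\log|v_T|$. Then $\chi_i\leq\beta<\chi_{i-1}$, and $\beta$ is finite because $y\neq x$. Set $v_k=0$ for the finitely many $k$ for which it is undefined. We have $v_{k+1}=df^{-1}v_k+e_k$, where $|e_k|=O(|v_k|^2)$ for large $k$.

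Let $E$ be any Oseledets space, with exponent $\chi$, and denote components in $E$ by a superscript. Then
$$v_T^E=df^{-T}\Bigl(v_0^E+\sum_{k<T}df^{k+1}e_k^E\Bigr).$$
By regularity, for every $\e>0$ the projection to $E$ at $f^{-k}x$ has norm $O(e^{\e k})$, and $df^{k-T}$ has norm $O(e^{-\chi(T-k)+\e(T+k)})$ on $E(f^{-k}x)$.
\begin{enumerate}[$\circ$]
\item If $\chi<2\beta$, the bracket converges to some $\ell^E\in E(x)$. Summing the tail gives $v_T^E=df^{-T}\ell^E+O(e^{-3\beta T/2})$.
\item If $\chi\geq2\beta$, the same estimates give $v_T^E=O(e^{-3\beta T/2})$. We put $\ell^E=0$.
\end{enumerate}
Thus $v_T=df^{-T}\ell+O(e^{-3\beta T/2})$ with $\ell=\sum_E\ell^E$. By the definition of $\beta$, we have $\ell\neq0$, and $\beta$ is the least exponent among the non-zero components of $\ell$. Hence $\beta=\chi_i$, and $\ell$ is a vector of $F_i^u(x)$ with a non-zero component in $E_i^u(x)$. Both assertions follow.
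\end{proof}

\section{Flat measures}

\defn{Flat measure} $\nu$ is \emph{flat} if some block contains a set $A$ of positive measure such that
\begin{equation}\label{E-flat}
x,y,z\in A,\quad y\in W^u_\loc(x),\quad z\in W^s_\loc(x)\quad\Longrightarrow\quad W^s_\loc(y)\cap W^u_\loc(z)\neq\varnothing.
\end{equation}

\medskip
Property \eqref{E-flat} passes to subsets of $A$. No product structure of $\nu$ is assumed. The following estimate is of the type used in \cite{Kat94} and in \cite[Appendix B]{Liv}.

\begin{lem}\label{L-area}
Let $A$ satisfy \eqref{E-flat}. If $x,y,z$ are as in \eqref{E-flat} and $|y-x|,|z-x|\leq\vr$, then
$$\omega(y-x,z-x)=O(\vr^{2+\theta}),$$
with a constant that depends only on the block.
\end{lem}

\begin{proof}
Take $w\in W^s_\loc(y)\cap W^u_\loc(z)$, and put
$$v=y-x,\quad v'=z-x,\quad s=w-y,\quad u=w-z.$$
Then $u-s=v-v'$, so $|u|+|s|=O(\vr)$ by (P4). By (P1) and (P2), the vectors $v,u$ are within $O(\vr^{1+\theta})$ of $E^u(x)$, and $v',s$ are within $O(\vr^{1+\theta})$ of $E^s(x)$. The vector $v-u=v'-s$ is therefore that close to both spaces, so it is $O(\vr^{1+\theta})$.

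Join $x,y,w,z,x$ in this order inside the four discs, using the graphs over straight segments. The resulting loop $c$ has length $O(\vr)$. It is uniformly $O(\vr^{1+\theta})$--close to a parametrization $c_0$ of the parallelogram with vertices $x$, $x+v$, $x+v+v'$, $x+v'$.

In a Darboux chart, $\oint_c\alpha=\frac12\oint\omega(c,dc)$ for every loop $c$. Integrating by parts,
$$\oint_c\alpha-\oint_{c_0}\alpha=\frac12\oint\omega(c-c_0,\,dc+dc_0)=O(\vr^{2+\theta}).$$
The first integral is zero, because $\alpha$ vanishes on the discs. The second equals $\omega(v,v')$.
\end{proof}

\begin{thm}\label{T-flat}
A flat measure satisfies conclusions $(1)$ and $(2)$ of Theorem \ref{T-structure}.
\end{thm}

\begin{proof}
Let $A$ be as in \eqref{E-flat}.

\medskip\noindent
{\sc Proof of (1).} Put $k=\lceil\delta_i^u\rceil$ and $k'=\lceil\delta_i^s\rceil$, and suppose $k+k'>n_i$. Fix $\e<\theta/(2n)$. Choose $x\in A$ at which \eqref{E-pairing} and both versions of Lemma \ref{L-span} hold. The constants below may depend on $x$, but not on $\vr$.

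For small $\vr$ we get points $y_1,\dots,y_k\in A\cap W^u_\loc(x)$ on $W_i^u(x)$, and points $z_1,\dots,z_{k'}\in A\cap W^s_\loc(x)$ on $W_i^s(x)$. The vectors $y_a-x$ have length at most $\vr$ and span a parallelepiped of volume at least $\vr^{k(1+\e)}$. So the matrix with these columns has least singular value at least $c\vr^{1+n\e}$.

Let $v_a$ be the orthogonal projection of $y_a-x$ to $F_i^u(x)$. It differs from $y_a-x$ by $O(\vr^2)$, so the bound on the singular value persists with a smaller $c$. Thus $V={\rm span}\{v_a\}$ has dimension $k$, and every unit vector of $V$ is a combination of the $v_a$ with coefficients $O(\vr^{-1-n\e})$. In the same way the $z_b$ give vectors $v'_b\in F_i^s(x)$, which span a space $V'$ of dimension $k'$.

By Lemma \ref{L-area}, $\omega(v_a,v_b')=O(\vr^{2+\theta})$ for all $a,b$. Hence
\begin{equation}\label{E-orth}
\bigl\|\omega|_{V\times V'}\bigr\|=O(\vr^{\theta-2n\e})\longrightarrow0\qquad\text{as }\vr\to0.
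\end{equation}
On the other hand, by \eqref{E-pairing} the annihilator in $F_i^s(x)$ of any $k$--dimensional subspace of $F_i^u(x)$ has dimension $n_i-k<k'$. So $\omega$ does not vanish on any pair of subspaces of dimensions $k$ and $k'$. By compactness of the Grassmannians, the norm in \eqref{E-orth} is bounded below. This is a contradiction.

\medskip\noindent
{\sc Proof of (2).} Suppose $m_i=1$ and $\gamma_i^u,\gamma_i^s>0$. By \eqref{E-pairing} we may shrink $A$ so that, on $A$, $|\omega|\geq c>0$ on pairs of unit vectors of $E_i^u\times E_i^s$. Fix partitions $\xi^u$ and $\xi^s$ subordinate to $W_i^u$ and $W_i^s$, and a small $\e>0$.

Given $T\in\N$, draw $x$ according to $\nu$. Given $x$, draw $y$ and $z$ independently, according to the conditional measures on the atoms of $x$ in $f^{-T}\xi^u$ and $f^T\xi^s$.

\medskip\noindent
{\sc Claim.} \emph{The probability that $x,y,z\in A$ is at least $\nu(A)^3$.}

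\medskip
Let $g_u,g_s$ be the conditional expectations of $1_A$ with respect to these two partitions. The probability equals $\int_Ag_ug_s\,d\nu$. We have $\int_Ag_u^{-1}d\nu\leq1$ and $\int_Ag_s^{-1}d\nu\leq1$. By H\"older's inequality,
$$\nu(A)=\int_A(g_ug_s)^{1/3}g_u^{-1/3}g_s^{-1/3}\,d\nu\leq\Bigl(\int_Ag_ug_s\,d\nu\Bigr)^{1/3},$$
which proves the claim.

\medskip
The law of $(f^Tx,f^Ty)$ does not depend on $T$: it is the law of the pair in Lemma \ref{L-direction}. The same is true of $(f^{-T}x,f^{-T}z)$ on the stable side. So with probability tending to one as $T\to\infty$, the following hold, together with their stable analogues for $z$:
\begin{enumerate}[$\circ$]
\item $e^{-(\chi_i+\e)T}\leq d(x,y)\leq e^{-(\chi_i-\e)T}$.
\item $\exp_x^{-1}y$ is within $e^{-(\chi_i+\kappa_i/2)T}$ of $E_i^u(x)$.
\item $d(\vf^{-t}x,\vf^{-t}y)\leq\e_0e^{-\kappa t}$ for all $t\geq0$.
\end{enumerate}
By the claim, for every large $T$ there are $x,y,z\in A$ with all these properties. By (P3), $y\in W^u_\loc(x)$ and $z\in W^s_\loc(x)$. If $\e<\kappa_i/2$, the directions of $y-x$ and $z-x$ approach $E_i^u(x)$ and $E_i^s(x)$ as $T\to\infty$. So for large $T$, Lemma \ref{L-area} gives
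$$\tfrac c2\,e^{-2(\chi_i+\e)T}\leq|\omega(y-x,z-x)|=O\bigl(e^{-(2+\theta)(\chi_i-\e)T}\bigr).$$
This is impossible once $(4+\theta)\e<\theta\chi_i$.
\end{proof}

\vspace{.5cm}
\noindent{\bf\large Part 2. Equilibrium measures}

\section{Proofs of Theorems \ref{T-main}--\ref{T-structure}}

\subsection*{Review of general theory}
Let $\Sigma$ be the space of two-sided paths on a countable directed graph, with shift $\sigma$ and metric $d(a,b)=\exp(-\min\{|k|:a_k\neq b_k\})$.

\defn{Topological Markov flow} The suspension flow $\sigma_r$ on $\Sigma_r=\{(a,t):0\leq t<r(a)\}$, where $r$ is H\"older continuous and bounded away from $0$ and $\infty$. It carries the Bowen--Walters metric, and it is \emph{transitive} if $\sigma$ is topologically transitive. We write $r_k$, $k\in\Z$, for the cocycle generated by $r$.

\defn{Arithmetic roof} $r$ is \emph{arithmetic} if $e^{i\vartheta r}=\psi/\psi\circ\sigma$ for some $\vartheta\neq0$ and some H\"older continuous $\psi:\Sigma\to S^1$. This is always so when $\Sigma$ is a single periodic orbit.

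\begin{thm}[{\cite[Theorem 5.1]{LLS}}]\label{T-LLS}
On a transitive topological Markov flow whose roof is not arithmetic, every equilibrium measure of a bounded H\"older potential with finite pressure is Bernoulli.
\end{thm}

The next statement combines Theorem 1.1 of \cite{LMN} with the detailed form of the Main Theorem there. It is applied with a hyperbolicity threshold below the exponents of both measures. We identify the normal bundle of the flow with $\ker\alpha$.

\begin{thm}[\cite{LMN}]\label{T-coding}
Let $\mu,\nu$ be homoclinically related ergodic hyperbolic measures. There are a transitive topological Markov flow and a H\"older map $\pi:\Sigma_r\to M$ with $\pi\circ\sigma_r^t=\vf^t\circ\pi$ such that:
\begin{enumerate}[$(1)$]
\item $\mu$ and $\nu$ are projections of ergodic $\sigma_r$--invariant measures.
\item $\pi$ is finite-to-one on a set that has full measure for every $\sigma_r$--invariant probability measure.
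\item There is an invariant splitting $\ker\alpha_{\pi(\zeta)}=E^s_\zeta\oplus E^u_\zeta$, H\"older continuous in $\zeta\in\Sigma_r$, such that $E^s_\zeta$ is exponentially contracted in the future and $E^u_\zeta$ in the past.
\end{enumerate}
\end{thm}

\subsection*{Arithmetic roofs give flat measures}

\begin{prop}\label{P-flat}
In Theorem \ref{T-coding}, if $r$ is arithmetic then $\nu$ is flat.
\end{prop}

\begin{proof}
Put $\pi_0(a)=\pi(a,0)$, so that $\vf^{r_k(a)}\pi_0(a)=\pi_0(\sigma^ka)$. Let $\beta$ be a common H\"older exponent of $r,\psi,\pi_0$. Put $\kappa=\min\{\beta/\sup r,\ \chi_p/2\}$, and fix a $\kappa$--block $P$.

Let $N$ be large, and let $C$ be a cylinder on the coordinates $-N,\dots,N$. On $C$ we can write $\psi={\rm const}\cdot e^{i\vartheta\tau}$ with $\tau=O(e^{-\beta N})$ real. Define
$$S(a)=\vf^{\tau(a)}\pi_0(a),\qquad a\in C.$$

\noindent
{\sc Step 1.} \emph{If $N$ is large, then for every $C$, all $|t_0|\leq\sup r+1$, and all $a,b\in C$ that agree in the coordinates $\geq-N$,}
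$$d(\vf^{t_0+t}S(a),\vf^{t_0+t}S(b))\leq\e_0e^{-\kappa t}\qquad(t\geq0).$$
\emph{The same holds with time reversed if $a,b$ agree in the coordinates $\leq N$.}

\medskip
Put $s_k(a)=r_k(a)-\tau(a)$, so that $\vf^{s_k(a)}S(a)=\pi_0(\sigma^ka)$. Let $k\geq0$. By H\"older continuity, $s_k(b)-s_k(a)=O(e^{-\beta N})$ uniformly in $k$. Since $e^{i\vartheta r_k}=\psi/\psi\circ\sigma^k$,
$$e^{i\vartheta(s_k(b)-s_k(a))}=\frac{\psi(\sigma^ka)}{\psi(\sigma^kb)}=1+O(e^{-\beta(N+k)}).$$
For large $N$ these two facts give $s_k(b)-s_k(a)=O(e^{-\beta(N+k)})$. Also $d(\pi_0\sigma^ka,\pi_0\sigma^kb)=O(e^{-\beta(N+k)})$. So at time $s_k(a)$ the orbits of $S(a)$ and $S(b)$ are $O(e^{-\beta(N+k)})$ apart. Consecutive times $s_k(a)$ differ by at most $\sup r$, and the estimate follows. For the second assertion use $k\leq0$.

\medskip\noindent
{\sc Step 2.} \emph{Construction of $A$.}

\medskip
Consider the sets $\{\vf^tS(a):a\in C,\ t\in I\}$, where $C$ is a cylinder as above and $I\subset[-1,\sup r+1]$ is an interval of length at most $\e_0$. Countably many of them cover $\pi(\Sigma_r)$. So one of them contains a compact set $A\subset P$ of positive measure. For every $x\in A$ choose a representation $x=\vf^{t(x)}S(a(x))$.

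\medskip\noindent
{\sc Step 3.} \emph{$A$ satisfies \eqref{E-flat}.}

\medskip
Given $x,x'\in A$, look for pairs $(w,t)$ with
\begin{equation}\label{E-bracket}
w\in W^u_\loc(x),\qquad\vf^tw\in W^s_\loc(x'),\qquad|t|\leq\e_0.
\end{equation}
In the chart, $\vf^tw=w+tX$. So by (P4) there is at most one such pair.

Let $c\in C$ have the past of $a(x)$ and the future of $a(x')$. By Step 1 and (P3), $w=\vf^{t(x)}S(c)$ and $t=t(x')-t(x)$ satisfy \eqref{E-bracket}. Thus the solution exists, and its time is $t(x')-t(x)$.

Now let $x,y,z$ be as in \eqref{E-flat}. For the points $(x,y)$, the pair $(y,0)$ solves \eqref{E-bracket}, so $t(y)=t(x)$. For the points $(z,x)$, the pair $(z,0)$ solves it, so $t(z)=t(x)$. Hence for the points $(z,y)$ the solution has $t=0$. This says that $W^u_\loc(z)$ meets $W^s_\loc(y)$.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Theorem \ref{T-structure}]
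Let $\mu$ be an equilibrium measure of $F+qJ$. Apply Theorem \ref{T-coding} to $\mu$ and $\nu$, and define
$$\Phi(\zeta)=F(\pi\zeta)-q\,\frac{d}{dt}\Big|_{t=0}\log\bigl|\det d\vf^t|_{E^u_\zeta}\bigr|.$$
This function is bounded and H\"older continuous. Let $\widehat\eta$ be any invariant measure on $\Sigma_r$, with projection $\eta$. By parts (2) and (3) of Theorem \ref{T-coding},
$$h(\widehat\eta)+\int\Phi\,d\widehat\eta=h(\eta)+\int F\,d\eta-q\Lambda(\eta).$$
So $\Phi$ has finite pressure, and the lift of $\mu$ is an equilibrium measure of $\Phi$.

If $r$ were not arithmetic, this lift would be Bernoulli by Theorem \ref{T-LLS}, and so would its factor $\mu$ \cite{Orn}. Hence $r$ is arithmetic. By Proposition \ref{P-flat}, $\nu$ is flat, and Theorem \ref{T-flat} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Suppose $\mu$ is not Bernoulli, and let $\nu$ be homoclinically related to $\mu$. Put $\chi_{p+1}=0$. By Theorem \ref{T-LY}, summation by parts, and Theorem \ref{T-structure}(1),
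$$2h(\nu)=\sum_{i=1}^p(\chi_i-\chi_{i+1})(\delta_i^u+\delta_i^s)\leq\sum_{i=1}^p(\chi_i-\chi_{i+1})\,n_i=\sum_{i=1}^p\chi_im_i=\Lambda(\nu).$$
Also $\dim_H\nu\leq\delta_p^u+\delta_p^s+1\leq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-uncond}]
Ruelle's inequality $h\leq\Lambda$ \cite{Rue78} forces $\lambda_n>0$. If $n\geq2$, then $\lambda_1+\dots+\lambda_{n-1}\geq\frac12\Lambda(\mu)$, and Theorem \ref{T-main} applies. If $n=1$, positive entropy gives $\delta_1^u,\delta_1^s>0$. Then $\lceil\delta_1^u\rceil+\lceil\delta_1^s\rceil=2>n_1$, and Theorem \ref{T-structure} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-geom}]
The normalized Liouville measure has $h=\Lambda$, by Pesin's formula \cite{Pes}. So the supremum of $h-q\Lambda$ is non-negative when $q\leq1$. A hyperbolic equilibrium measure of $qJ$ therefore has $h\geq q\Lambda>\frac12\Lambda$.
\end{proof}

\section{Sharpness: proof of Theorem \ref{T-sharp}}

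Choose $L\in SL_n(\Z)$, diagonalizable over $\R$, with eigenvalues $e^{a_1},\dots,e^{a_n}$ where all $a_j$ are real and non-zero. For instance, take a block sum of copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and of the square of the companion matrix of $x^3-3x+1$. Use linear coordinates $x_j$ that diagonalize $L$. As in \cite{BT}, let
$$N=(\mathbb T^n\times\R)/\bigl((x,z)\sim(Lx,z-1)\bigr),\qquad g=dz^2+\sum_je^{2a_jz}dx_j^2.$$

On the universal cover the momenta $p_j$ are conserved, and $z$ moves in the potential $U(z)=\frac12\sum e^{-2a_jz}p_j^2$. The functions $u_j=e^{-a_jz}p_j$ descend to $T^*N$, and
$$\dot z=p_z,\qquad\dot p_z=\sum_ja_ju_j^2,\qquad\dot u_j=-a_jp_zu_j.$$

The sets $V^\pm=\{u=0,\ p_z=\pm1\}$ are invariant submanifolds of dimension $n+1$. On them the flow is the suspension of $L^{\pm1}$ with roof $1$. Every measure on $V^\pm$ has exponents $\pm a_1,\dots,\pm a_n$. So it is hyperbolic, with $\Lambda=\Lambda_0:=\sum|a_j|$. Its entropy is at most $\sum_{a_j>0}a_j=\frac12\Lambda_0$, and the volume on $V^\pm$ attains this value.

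\medskip\noindent
{\sc Claim.} \emph{An ergodic measure that is not carried by $V^+\cup V^-$ has only zero exponents.}

\medskip\noindent
\emph{Proof.} For such a measure, some $u_j$ is non-zero almost everywhere. Since $\frac d{dt}\log|u_j|=-a_jp_z$, Birkhoff's theorem and recurrence give $z(t)=o(t)$.

The linearized flow on $T^*N$ preserves the filtration
$${\rm span}\{\partial/\partial x_j\}\ \subset\ \{dp_1=\dots=dp_n=0\}\ \subset\ T(T^*N).$$
On the first space and on the last quotient, lengths change by the factors $e^{\pm a_jz(t)}$, so the exponents there vanish. On the middle quotient the equation is $\ddot\zeta=-U''(z)\zeta$, which preserves area.

The pair $(\dot z,\dot p_z)$ is a solution of this equation and a bounded function on the phase space. If it is non-zero almost everywhere, its exponent is zero by recurrence, and then so is the other exponent. Otherwise $z$ is constant along almost every orbit. In that case $U''>0$ makes the equation a harmonic oscillator. The claim follows.

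\medskip
By the claim and Ruelle's inequality, ergodic measures outside $V^\pm$ have $h=\Lambda=0$. So for $q\leq\frac12$ the maximum of $h-q\Lambda$ is $(\frac12-q)\Lambda_0$, and the normalized volume $\mu$ on $V^+$ attains it. This proves (1) and (2). The function $e^{2\pi iz}$ is an eigenfunction of $\mu$, which proves (3).

For $n=2$ we have $a_1=-a_2=a>0$. The sectional curvatures lie in $[-a^2,a^2]$ and $h_{\rm top}=a$. Rescaling the metric gives the last assertion.\qed

\section{A zero exponent: proof of Theorem \ref{T-K}}

The idea of obtaining a non-Bernoulli K system from a factor that is not loosely Bernoulli goes back to Feldman \cite{Fel}, and to Katok \cite{Kat80} in the smooth setting. Here the K property comes from the contact form.

Let $D$ be the closed unit disc, and let $\lambda$ be the radial primitive of its area form. We use two $C^\infty$ diffeomorphisms of $D$ that preserve area and orientation:
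\begin{enumerate}[$\circ$]
\item $G$, which is Bernoulli with non-zero exponents \cite{Kat79}.
\item $R$, which is ergodic and not loosely Bernoulli \cite{Ben,GK}.
\end{enumerate}

\medskip\noindent
{\sc Step 1.} \emph{Construction of the flow.}

\medskip
Write $G$ and $R$ as time one maps of Hamiltonian isotopies of $D$. We take the Hamiltonians $H^1_t,H^2_t$ to be $1$--periodic in $t$, and use the convention $i_{X_H}d\lambda=dH$. Extend $H^1_t(x)+H^2_t(y)$ from $D\times D$ to a smooth function $H_t$ supported in a ball $B\subset\mathbb C^2$.

For a large constant $c$, consider the hypersurface
$$\{(x,y,w)\in B\times\mathbb C:\ \pi|w|^2=c+H_t(x,y)\},\qquad t=\tfrac1{2\pi}\arg w.$$
It is transverse to the radial vector field of $\mathbb C^3$, and it extends to the boundary of a smooth compact star-shaped domain. The standard Liouville form restricts to a contact form $\alpha$ on this boundary, which defines the standard structure on $S^5$.

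Over $B$ we have $\alpha=\lambda_x+\lambda_y+(c+H_t)\,dt$, so the Reeb field is a positive multiple of $\partial_t+X_{H_t}$. Let $\Omega$ be the union of the orbits through $D\times D\times\{t=0\}$. The flow on $\Omega$ is the special flow over $G\times R$ with roof $c+a(x)+b(y)$. Here $a$ and $b$ are the actions of the two isotopies; in particular
$$da=G^*\lambda-\lambda.$$
The Liouville measure on $\Omega$ is the suspension of the product of the two areas. It is ergodic, because $G$ is weak mixing and $R$ is ergodic.

\medskip\noindent
{\sc Step 2.} \emph{The flow on $\Omega$ is not Bernoulli.}

\medskip
Every cross-section of a Bernoulli flow is loosely Bernoulli, and so is every factor of such a cross-section \cite{ORW}. But $R$ is a factor of $G\times R$.

\medskip\noindent
{\sc Step 3.} \emph{The flow on $\Omega$ has the K property.}

\medskip
Let $\phi$ be a bounded function on $\Omega$ which is measurable for the Pinsker $\sigma$--algebra. By \cite{RS}, it is enough to show that $\phi$ is constant. By \cite[Theorem B]{LY1}, there is a set $\Omega'$ of full measure on which $\phi$ is constant along strong stable manifolds and along strong unstable manifolds.

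Write $(x,y,s)$ for the point reached from $(x,y)$ after time $s\in\R$. Let $\ell$ be an arc from $x$ to $x'$ in a local stable manifold of $G$. Since $da=G^*\lambda-\lambda$, the following series telescopes:
$$\sum_{k\geq0}\bigl(a(G^kx')-a(G^kx)\bigr)=-\int_\ell\lambda.$$
The term $b(y)$ contributes equally to the two orbits. So the orbits of $(x,y,s)$ and $(x',y,s-\int_\ell\lambda)$ approach each other exponentially fast in the future. If $\ell$ lies in a local unstable manifold, the same two orbits approach each other in the past.

For a.e.\ $y$, the set $Z_y$ of points $x$ such that $(x,y,s)\in\Omega'$ for a.e.\ $s$ has full area. The stable and unstable laminations of $G$ are absolutely continuous \cite{Pes}. Hence a.e.\ $x$ is a vertex of arbitrarily small rectangles, bounded by stable and unstable arcs, whose four vertices lie in $Z_y$. Going once around such a rectangle gives
$$\phi(x,y,s)=\phi(x,y,s+\Delta)\qquad\text{for a.e. }s,$$
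where $\Delta>0$ is the area of the rectangle.

A bounded measurable function on $\R$ with arbitrarily small periods is constant almost everywhere. Thus $\phi$ is flow invariant, and it is constant by ergodicity.\qed

\end{document}
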